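\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Vect}{\operatorname{span}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\op}{\mathbin{\bot}}
\newcommand{\uinv}{\mathfrak{u}}
\def\F{\mathbb{F}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\calL{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[theo]{Remark}

\title{Products of involutions in symplectic groups:\\ dimensions that are not multiples of $4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

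\begin{document}
\maketitle

\begin{abstract}
Let $\F$ be a field of characteristic other than $2$. De Seguins Pazzis has shown that five involutions suffice to
factor any element of $\Sp_n(\F)$ when $n \geq 6$ and $n\equiv 2 \bmod 4$.

We prove that four involutions suffice over every field as soon as $n \geq 8$, which is optimal and confirms his conjecture.
In dimension $6$, the answer depends on the field: four involutions suffice if the $u$-invariant of $\F$ is at most $4$, and five are needed
if it exceeds $6$, for instance if $\F=\R$. In particular, over finite fields four involutions suffice in every dimension $n\geq 4$,
with $\Sp_4(\F_3)$ as the only exception.
\end{abstract}

\section{Introduction}

\subsection{The problem}

All fields in this article have characteristic other than $2$. An \textbf{involution} of a group is an element whose square is the identity,
and a product of $k$ involutions is said to be \textbf{$k$-reflectional}.
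Given a field $\F$ and an even integer $n \geq 4$, we denote by $\ell_n(\F)$ the least $k$ such that all the elements of the symplectic group
$\Sp_n(\F)$ are $k$-reflectional.

De la Cruz \cite{dLC} obtained the bound $\ell_n(\F) \leq 4$ for algebraically closed fields. It was extended by Ellers and Villa \cite{EV}
to the case where $4$ divides $n$ and $-1$ is a square in $\F$, and by Awa and de la Cruz \cite{Awa} to $\Sp_4(\R)$.
The best results known to us for general fields are due to de Seguins Pazzis, who treated infinite fields in \cite{I} and finite ones in \cite{II}:
\begin{itemize}
\item if $n \equiv 0 \bmod 4$ then $\ell_n(\F)=4$, except that $\ell_4(\F_3)=5$;
\item if $n \equiv 2 \bmod 4$ then $\ell_n(\F)\in \{4,5\}$.
\end{itemize}
In the introduction of \cite{I}, he conjectured that the value in the second case is $4$ whenever $n \geq 10$. He also suspected that the matrix
$$J:=\begin{bmatrix} 0 & -I_3 \\ I_3 & 0\end{bmatrix}$$
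is not $4$-reflectional in $\Sp_6(\R)$. We will prove both statements.

Note that four involutions are known to suffice in the finite simple groups $\operatorname{PSp}_n(\F_q)$ (see Malcolm \cite{Malcolm}).
This does not answer our problem, because an involution of the projective group may lift to an element with square $-1$.

\subsection{Main results, and structure of the article}

We denote by $\uinv(\F)$ the $u$-invariant of $\F$, that is, the supremum of the dimensions of the anisotropic quadratic forms over $\F$.
It is infinite if $\F$ can be ordered.

\begin{theo}[Main theorem]\label{theo:main}
Let $\F$ be a field of characteristic other than $2$.
\begin{enumerate}[(a)]
\item One has $\ell_n(\F)=4$ for every even $n \geq 8$.
\item If $\uinv(\F) \leq 4$, then $\ell_6(\F)=4$.
\item If $\uinv(\F)>6$, or if $\uinv(\F)=6$ and $-1$ is a square in $\F$, then $\ell_6(\F)=5$.
\end{enumerate}
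\end{theo}

Finite fields have $u$-invariant $2$, so the main theorem of \cite{II} now takes its optimal form.

\begin{cor}
If $\F$ is finite, then $\ell_n(\F)=4$ for every even $n \geq 4$, with the single exception $\ell_4(\F_3)=5$.
\end{cor}

Likewise, $\ell_6(\F)=4$ for non-archimedean local fields and for global fields with no real place, whereas $\ell_6(\F)=5$ for $\Q$, $\R$ and $\C(x,y,z)$.
As no field has $u$-invariant $5$ \cite[Chapter XI]{Lam}, the only value of $\ell_n(\F)$ that remains undetermined is $\ell_6(\F)$ when
$\uinv(\F)=6$ and $-1$ is not a square. We do not settle that case in general (Proposition \ref{prop:five} covers a part of it).
Fields with $u$-invariant $6$ were first constructed by Merkurjev \cite{Merkurjev}.

Points (b) and (c) will be derived from a result on individual elements. To a symplectic transformation $u$ of a symplectic space $(V,s)$, attach the quadratic form
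$$Q_u : x \longmapsto s(x,ux).$$
We call it isotropic if it vanishes at some non-zero vector, even when it is degenerate.

\begin{theo}\label{theo:six}
Let $u \in \Sp_6(\F)$.
\begin{enumerate}[(a)]
\item If $Q_u$ is isotropic, then $u$ is $4$-reflectional.
\item If $Q_u$ is anisotropic, then $u$ fails to be $4$-reflectional in each of the following cases:
\begin{enumerate}[(i)]
\item $-\det(1-u)$ and $-\det(1+u)$ are both squares in $\F$;
\item $u^2=-1$;
\item $u+u^{-1}$ is scalar and $-1$ is a square in $\F$.
\end{enumerate}
\end{enumerate}
\end{theo}

Case (ii) applies to the real matrix $J$.

Our starting point is the space-pullback technique of \cite{I}. When $n \equiv 2 \bmod 4$, it can be applied to a hyperplane of a suitable Lagrangian, and then it leaves
a residual transformation of a plane. That transformation is not a product of involutions on its own. The new idea is that it can be
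\emph{absorbed} by the other summands. Two summands of dimension $4$ absorb any residual transformation, which settles the case $n \geq 10$.
A single one absorbs a transvection, which explains the role of isotropy when $n=6$.

The article is organized as follows.
\begin{itemize}
\item Section \ref{section:review} collects the results that we borrow from \cite{I,II}.
\item Section \ref{section:absorb} contains the absorption results.
\item Decompositions into four involutions are obtained in Section \ref{section:large} for $|\F|>3$, and in Section \ref{section:F3} for $|\F|=3$.
\item Section \ref{section:obstruction} deals with the obstructions in dimension $6$.
\item The proof of Theorem \ref{theo:main} is completed in Section \ref{section:final}.
\end{itemize}

\section{A review of known results}\label{section:review}

\subsection{Notation and basic remarks}

For symplectic transformations $u$ and $u'$, possibly of different spaces, $u \op u'$ stands for their orthogonal direct sum, and
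$u \simeq u'$ means that they are conjugate through an isometry. The characteristic polynomial of $u$ is denoted by $\chi_u$.
We write
$$u \to u'$$
when $iu \simeq u'$ for some symplectic involution $i$. This is the i-adjacency relation of \cite{II}, taken up to isometry.
It is reflexive, symmetric and compatible with orthogonal sums, and $u \to u'$ implies $-u \to u'$.
If $u \to u'$ and $u'$ is $k$-reflectional, then $u$ is $(k+1)$-reflectional.
For $k \geq 1$, being $k$-reflectional is preserved by orthogonal sums and by $u \mapsto -u$.

A symplectic involution $i$ is determined by the $s$-regular subspace $P=\Ker(i+1)$, since it is the identity on $P^\bot$. It satisfies $Q_i=0$.

The symplectic group of a plane is $\SL_2(\F)$. Given a basis $(e,f)$ of a plane with $s(e,f)=1$, and $c \in \F^\times$, we define $\nu_c$ by
$\nu_c(e)=e$ and $\nu_c(f)=f+ce$. The letter $\nu$ always denotes such a \textbf{transvection}.
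The non-scalar elements of $\SL_2(\F)$ with trace $\pm 2$ are the $\pm \nu$.
We also set $D_\lambda:=\diag(\lambda,\lambda^{-1})$.
Over $\F_3$, the six elements of $\SL_2(\F_3)$ with trace $0$ form a single conjugacy class, and $j$ denotes one of them.
In particular $j \simeq j^{-1}=-j$.

\subsection{Symplectic extensions}

The \textbf{symplectic extension} of an invertible matrix $v$ is $h(v):=v \oplus (v^T)^{-1}$, written in a symplectic basis.
The map $h$ is a group homomorphism, and $h(v \oplus v') \simeq h(v) \op h(v')$.
For a monic polynomial $p \in \F[t]$ with $p(0) \neq 0$, we denote by $H(p)$ the symplectic extension of its companion matrix, and we set
$p^\sharp:=p(0)^{-1}t^{\deg p}p(t^{-1})$. One says that $p$ is a \textbf{palindromial} if $p=p^\sharp$.
The characteristic polynomial of a symplectic transformation is a palindromial.

\begin{lemma}[{\cite[Lemma 2.2]{I} and \cite[Lemma 2.2]{II}}]\label{lemma:recog}
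Let $u$ be a symplectic transformation.
\begin{enumerate}[(a)]
\item If $\chi_u=pp^\sharp$ with $p$ prime to $p^\sharp$, then $u \simeq h(v)$ for some $v$ with $\chi_v=p$.
\item Let $W$ be a totally $s$-singular subspace that is stable under $u$. Let $p$ be the characteristic polynomial of $u_W$, and $\overline{u}$ be the transformation
induced on $W^\bot/W$. If $\chi_{\overline{u}}$ is prime to $pp^\sharp$, then $u \simeq u_0 \op \overline{u}$ with $\chi_{u_0}=pp^\sharp$.
If moreover $p$ is prime to $p^\sharp$, then $u_0 \simeq h(u_W)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[{\cite[Section 3]{II}}]\label{lemma:cyclic}
Let $p$ and $r$ be monic polynomials of the same degree, with $p(0) \neq 0$.
\begin{enumerate}[(a)]
\item If $p$ is a palindromial, then $H(p)$ is $2$-reflectional.
\item If $p(0)=\pm 1$, then $H(p)$ is $3$-reflectional.
\item If $r(0)=-p(0)$, or if $r(0)=p(0)$ and the degree is odd, then $H(p) \to H(r)$.
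\end{enumerate}
\end{lemma}

\subsection{The space-pullback technique}\label{section:pullback}

We call $u$ \textbf{regular} if it has no Jordan cell of odd size for the eigenvalues $\pm 1$.
By the classification of indecomposable symplectic transformations \cite[Section 2.6]{II}, a non-regular $u$ splits as
\begin{equation}\label{eq:nonregular}
u \simeq u_1 \op H\bigl((t-\eta)^{2k+1}\bigr) \qquad \text{with $\eta=\pm 1$ and $k \geq 0$,}
\end{equation}
and the last summand is $2$-reflectional.

Whenever $u \in \Sp(V)$ is given, we use the notation
$$T:=u+u^{-1} \quad \text{and} \quad \beta(x,y):=s(x,uy).$$
The operator $T$ is $s$-selfadjoint, and $u^2=uT-1$. As $\beta(x,y)-\beta(y,x)=s(x,Ty)$, the form $\beta$ is symmetric on a Lagrangian $\calL$ if and only if
$\calL$ is stable under $T$. We call $\calL$ \textbf{good} if $\beta$ is symmetric and nondegenerate on it.
In that case $V=\calL \oplus u\calL$, and the restriction $T_\calL$ is $\beta$-selfadjoint and has the same minimal polynomial as $T$.

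\begin{lemma}[{\cite[Corollary 3.3]{I}}]
Every regular symplectic transformation has a good Lagrangian.
\end{lemma}

The next lemma is the form of the space-pullback technique \cite[Section 3]{I} that we need. We include the proof, as we require the trace of the residual transformation.

\begin{lemma}\label{lemma:pullback}
Let $\calL$ be a good Lagrangian for $u$, let $W \subseteq \calL$ be a $\beta$-regular subspace, and let $v$ be a $\beta$-skew-selfadjoint automorphism of $W$.
There is a symplectic transformation $u'$ of $U:=(W \oplus uW)^\bot$, independent of $v$ and called \textbf{residual}, with the following property.
For every involution $i' \in \Sp(U)$, there is an involution $i \in \Sp(V)$ such that $iu$ coincides with $v$ on $W$ and induces a transformation
isometric to $i'u'$ on $W^\bot/W$.

If $W$ is the $\beta$-orthogonal in $\calL$ of a vector $x$ with $\beta(x,x) \neq 0$, then $u'$ is a non-scalar transformation of a plane, with trace
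$\beta(x,Tx)/\beta(x,x)$.
\end{lemma}

\begin{proof}
The subspace $W \oplus uW$ is $s$-regular. Define $i$ by $i(uy)=vy$ and $i(y)=uv^{-1}y$ for $y \in W$, and by $i=i'$ on $U$. This is an involution.
It is symplectic because, for $y,z \in W$,
$$s(iy,iuz)=-\beta(vz,v^{-1}y)=\beta(z,y)=s(y,uz).$$
We have $W^\bot=W \oplus U$ and $uU \subseteq (uW)^\bot=uW \oplus U$. So it suffices to define $u'(y)$, for $y \in U$, as the component of $uy$ in $U$.
It is symplectic, as one sees by taking $i'=1$.

In the last situation, $(x,ux)$ is a basis of $U$. Write $Tx=\theta x+y$ with $y \in W$, so that $\theta=\beta(x,Tx)/\beta(x,x)$.
Then $u'(x)=ux$, and $u^2x=-x+\theta ux+uy$ yields $u'(ux)=-x+\theta ux$.
\end{proof}

\begin{Rem}\label{rem:plane}
Let $W$ be a plane with a $\beta$-orthogonal basis $(x_1,x_2)$, and assume that $b_l:=\beta(x_l,x_l)$ is non-zero for $l=1,2$. For $c \in \F^\times$, the map
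$x_1 \mapsto cb_1x_2$, $x_2 \mapsto -cb_2x_1$ is $\beta$-skew-selfadjoint, and it is cyclic with characteristic polynomial $t^2-d$, where $d=-b_1b_2c^2$.
Thus $d$ can be chosen at will in the square class of $-b_1b_2$.
\end{Rem}

\subsection{Previous bounds}

\begin{theo}[de Seguins Pazzis]\label{theo:known}
Let $n \geq 4$ be even.
\begin{enumerate}[(a)]
\item One has $\ell_n(\F) \leq 5$. If $4$ divides $n$, then $\ell_n(\F) \leq 4$ unless $n=4$ and $|\F|=3$
\textup{(\cite[Theorem 1.1]{I} and \cite[Theorem 1.1]{II})}.
\item An element of $\Sp_4(\F_3)$ that is not $4$-reflectional is isometric to $\nu \op (-\nu)$ or to $j \op (\pm \nu)$, for some transvection $\nu$
\textup{(\cite[Section 7]{II})}.
\item For every transvection $\nu$, the transformation $\nu \op (-I_2)$ is $3$-reflectional \textup{(\cite[Lemma 6.8]{II}, up to sign)}.
\end{enumerate}
\end{theo}

The lower bound is also known \cite[Section 7.1]{I}. Here is a short argument that is valid for all fields.

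\begin{lemma}\label{lemma:lower}
One has $\ell_n(\F) \geq 4$ for every even $n \geq 4$.
\end{lemma}

\begin{proof}
Fix $a \neq 0$ and let $u:x \mapsto x+s(a,x)a$. Let $i$ be a symplectic involution, write $a=a_++a_-$ with $ia_\pm=\pm a_\pm$, and set $b:=iu$.
Then $ba_\pm=\pm a_\pm$, and $b^2=(iui)u$ is given by
$$b^2x=x+2s(a_+,x)a_++2s(a_-,x)a_-.$$
Hence $b$ has exactly one Jordan cell of size $2$ for one of the eigenvalues $\pm 1$, and so it is not a symplectic extension.
By Nielsen's theorem, every $2$-reflectional element is a symplectic extension (see \cite{two} or \cite[Theorem 3.2]{II}). Therefore $u$ is not $3$-reflectional.
\end{proof}

\section{New $3$-reflectional elements}\label{section:absorb}

\subsection{Square roots}

Given $z \in \Sp(V)$, we define a symplectic transformation of $V \op V$ by
$$R(z) : (x,y) \longmapsto (zy,x).$$
The exchange map $\sigma:=R(1)$ is an involution. The isometry class of $R(z)$ depends only on that of $z$, and we have $R(z)^2=z \op z$ and $\chi_{R(z)}(t)=\chi_z(t^2)$.
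Conjugating by $1 \op (-1)$ shows that $-R(z) \simeq R(z)$. Finally,
$$R(H(p)) \simeq H(p(t^2)), \quad \text{and in particular} \quad R(D_d) \simeq H(t^2-d).$$
Point (a) below is used for planes in the proof of \cite[Lemma 6.5]{II}.

\begin{lemma}\label{lemma:swap}
Let $a,b,c \in \Sp(V)$.
\begin{enumerate}[(a)]
\item One has $\sigma(a \op b) \simeq R(ab)$, and hence $R(ab) \to a \op b$.
\item The transformation $a \op a^{-1}$ is $2$-reflectional.
\item If $abc=1$, then $a \op b \op c$ is $4$-reflectional.
\end{enumerate}
\end{lemma}

\begin{proof}
Conjugating $\sigma(a \op b)$ by $1 \op a^{-1}$ gives $R(ba)$, and $ba \simeq ab$. This proves (a), and (b) is the case $ab=1$.
For (c), write $a \op b \op c=(a \op a^{-1} \op 1)(1 \op c^{-1} \op c)$.
\end{proof}

We will also use the $2$-dimensional case of Sourour's factorization theorem \cite{Sourour}.

\begin{lemma}\label{lemma:sourour}
Let $g \in \GL_2(\F)$ be non-scalar, with $\det g=\lambda\lambda'\mu\mu'$. Then $g=ab$, where $a$ has eigenvalues $\lambda,\lambda'$ and $b$ has eigenvalues $\mu,\mu'$.
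In particular, if $\det g=1$ and $\lambda,\mu \notin \{0,1,-1\}$, then $g=ab$ with $a \simeq D_\lambda$ and $b \simeq D_\mu$.
\end{lemma}

\begin{proof}
Choose a non-zero vector $x$ that is not an eigenvector of $g$. In the basis $(x,gx-\lambda\mu x)$, the upper-left entry of $g$ is $\lambda\mu$.
So $g$ is the product of a lower-triangular matrix with diagonal $(\lambda,\lambda')$ and of an upper-triangular one with diagonal $(\mu,\mu')$.
\end{proof}

\subsection{Absorbing a transformation of a plane}

\begin{prop}\label{prop:absorbplane}
Let $k \geq 2$, let $d_1,\dots,d_k \in \F \smallsetminus \{0,1,-1\}$, and let $g \in \SL_2(\F)$ be non-scalar. Then
$g \op H(t^2-d_1) \op \cdots \op H(t^2-d_k)$ is $3$-reflectional.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:sourour}, $g^{-1}=z_1z_2$ with $z_l \simeq D_{d_l}$. As $z_1=g^{-1}z_2^{-1}$, Lemma \ref{lemma:swap} gives
$$g \op R(z_1) \op R(z_2) \;\to\; g \op (g^{-1} \op z_2^{-1}) \op (z_2 \op I_2),$$
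and the right-hand side is $2$-reflectional. Hence $g \op H(t^2-d_1) \op H(t^2-d_2)$ is $3$-reflectional.
For $l \geq 3$, write $D_{d_l}=ab$ with $a \simeq b \simeq D_{d_l}$. Then $b \simeq a^{-1}$ and $H(t^2-d_l) \to a \op b$, so $H(t^2-d_l)$ is $3$-reflectional too.
\end{proof}

\subsection{Absorbing a transvection}

If $1$ is not an eigenvalue of $w \in \Sp(V)$, the Cayley transform $\xi:=(1+w)(1-w)^{-1}$ is $s$-skew-selfadjoint. So $C_w(x,y):=s(x,\xi y)$ is a symmetric bilinear form, and
\begin{equation}\label{eq:cayley}
C_w\bigl((1-w)x,(1-w)x\bigr)=2\,Q_w(x).
\end{equation}
For a bilinear form $B$ and an $s$-regular subspace $P$, we denote by $\det_P B$ the Gram determinant of $B$ in a symplectic basis of $P$.

\begin{lemma}\label{lemma:det}
Assume that $1$ is not an eigenvalue of $w$. Let $i$ be a symplectic involution, and set $P:=\Ker(i+1)$. Then
$$\det(1-iw)=\det(1-w)\, \textstyle\det_P C_w.$$
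\end{lemma}

\begin{proof}
Write $i=1-2\pi$, where $\pi$ is the orthogonal projection onto $P$. Then $1-iw=\bigl(1+2\pi w(1-w)^{-1}\bigr)(1-w)$.
The first factor induces the identity on $V/P$, and it induces $\pi\xi$ on $P$ because $\xi=1+2w(1-w)^{-1}$.
Finally $C_w(x,y)=s(x,\pi\xi y)$ for $x,y \in P$, and $\det_P s=1$.
\end{proof}

\begin{lemma}\label{lemma:absorb}
Let $w \in \Sp(V_0)$, and let $i_0 \in \Sp(V_0)$ be an involution. Assume that some $x \in V_0$ satisfies
$x-wx \in \Ker(i_0+1)$ and $c:=Q_w(x) \neq 0$. Then
$$\nu_c \op w \;\to\; I_2 \op i_0w.$$
\end{lemma}

\begin{proof}
Let $(e,f)$ be the basis that defines $\nu_c$, and set $u:=\nu_c \op w$ and $P_0:=\Ker(i_0+1)$.
Consider the linear form $\varphi : p \mapsto \frac12 s(x+wx,p)$ on $P_0$, and note that $\varphi(x-wx)=-c$.
The subspace
$$P:=\{p+\varphi(p)e \mid p \in P_0\}$$
is $s$-regular. Let $i$ be the symplectic involution with $\Ker(i+1)=P$. It fixes $e$, and it induces $i_0$ on $e^\bot/\F e \simeq V_0$.

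Set $z:=x+f$. The vector $z-uz=(x-wx)-ce$ belongs to $P$. The vector $z+uz=x+wx+2f+ce$ belongs to $P^\bot$, since
$$s\bigl(z+uz,p+\varphi(p)e\bigr)=2\varphi(p)+2\varphi(p)\,s(f,e)=0 \quad \text{for all $p \in P_0$.}$$
Hence $iuz=z$. So $iu$ is the identity on the $s$-regular plane $\Vect(e,z)$. The orthogonal complement of this plane projects isometrically onto $e^\bot/\F e$,
on which $iu$ induces $i_0w$.
\end{proof}

\begin{prop}\label{prop:absorbtrans}
Let $w$ be a symplectic extension such that $-w \simeq w$. Assume that $w=i_0a$, where $i_0 \neq 1$ is an involution and $a$ is $2$-reflectional, and that
$1$ is an eigenvalue of neither $w$ nor $a$. Then $(\pm\nu) \op w$ is $3$-reflectional for every transvection $\nu$.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:det}, $C_w$ is nondegenerate on the non-zero space $\Ker(i_0+1)$. By \eqref{eq:cayley}, the assumption of Lemma \ref{lemma:absorb} is then satisfied.
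Hence $\nu_c \op w \to I_2 \op a$ for some $c \neq 0$, and $\nu_c \op w$ is $3$-reflectional.

Now let $\lambda \in \F^\times$. Being a symplectic extension, $w$ commutes with a similitude of ratio $\lambda$: take $\lambda$ on one of the two stable Lagrangians and $1$ on the other.
It follows that all the transformations $\nu \op w$ are conjugate under symplectic similitudes. As such conjugations are automorphisms of the symplectic group,
all the $\nu \op w$ are $3$-reflectional. Finally, $(-\nu) \op w \simeq -(\nu \op w)$.
\end{proof}

\begin{cor}\label{cor:absorbtrans}
In each of the following cases, $(\pm \nu) \op w$ is $3$-reflectional for every transvection $\nu$:
\begin{enumerate}[(i)]
\item $w \simeq H(t^2-d)$ with $d \notin \{0,1,-1\}$;
\item $\F=\F_5$ and $\chi_w=(t^2+1)^2$;
\item $\F=\F_3$ and $\chi_w=t^4+1$;
\item $\F=\F_3$ and $w \simeq H(t^4\pm t^2-1)$.
\end{enumerate}
\end{cor}

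\begin{proof}
In the first three cases, we check that $w$ is a symplectic extension and that $w \simeq R(ab)\simeq \sigma(a \op b)$, where $b \simeq a^{-1}$ and $1$ is not an eigenvalue of $a$.
Proposition \ref{prop:absorbtrans} then applies.

In case (i), use Lemma \ref{lemma:sourour} to write $D_d=ab$ with $a \simeq b \simeq D_d$.

In case (ii), Lemma \ref{lemma:recog} gives $w \simeq h(v)$ with $\chi_v=(t-2)^2$. So there are only two classes, according as $w^2=-1$ or not, and they are
represented by $R(-I_2)$ and $R(-\nu_1)$. Both $-I_2=D_2^2$ and $-\nu_1$ are products of two conjugates of $D_2$.

In case (iii), $t^4+1=(t^2+t-1)(t^2-t-1)$ is the product of two distinct irreducible polynomials that are reciprocal to each other. So there is only one class, and
\begin{equation}\label{eq:Rj}
H(t^2+t-1) \simeq H(t^2-t-1) \simeq R(j).
\end{equation}
In the quaternion subgroup of $\SL_2(\F_3)$, the element $j$ is the product of two elements of order $4$.

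In case (iv), we have $w \simeq R(H(t^2\pm t-1)) \simeq -w$. By Lemma \ref{lemma:cyclic}, $w \to H(t^4+1)$ and $H(t^4+1)$ is $2$-reflectional.
These two transformations are not isometric and neither has the eigenvalue $1$, so Proposition \ref{prop:absorbtrans} applies again.
\end{proof}

\section{Fields with more than three elements}\label{section:large}

In this section, we assume that $|\F|>3$.

\subsection{Dimensions $10$ and above}

\begin{prop}\label{prop:ten}
If $k \geq 2$, every regular $u \in \Sp_{4k+2}(\F)$ is $4$-reflectional.
\end{prop}

\begin{proof}
Take a good Lagrangian $\calL$ and a $\beta$-orthogonal decomposition
$$\calL=W_1 \oplus \cdots \oplus W_k \oplus \F x$$
in which the $W_l$ are planes. Let $g$ be the residual transformation attached to $W:=W_1 \oplus \cdots \oplus W_k$; it is non-scalar.
Remark \ref{rem:plane} provides a $\beta$-skew-selfadjoint automorphism $v$ of $W$, whose restriction to $W_l$ is cyclic with characteristic polynomial $t^2-d_l$.
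We claim that the choices can be made so that $p:=\prod_l (t^2-d_l)$ is prime to both $p^\sharp$ and $\chi_g$.

If $\F$ is infinite, each $d_l$ ranges over an infinite set. We choose them one after the other, each time avoiding finitely many values.

If $\F$ is finite, choose a non-square $d \neq -1$. A nondegenerate form of dimension $2k+1$ over $\F$ contains a copy of every nondegenerate form of dimension $2k$.
So we can take each $W_l$ isometric to $\langle 1,-d\rangle$, and $d_l=d$. The polynomial $t^2-d$ is irreducible and its constant term is not $1$. Hence it differs
from its reciprocal and from $\chi_g$, which proves the claim.

In both cases $d_l \neq \pm 1$, and $\chi_g$ is also prime to $p^\sharp$. By Lemmas \ref{lemma:pullback} and \ref{lemma:recog},
$$u \to g \op H(t^2-d_1) \op \cdots \op H(t^2-d_k),$$
and we conclude with Proposition \ref{prop:absorbplane}.
\end{proof}

\subsection{Dimension $6$}

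Here we must arrange for the residual transformation to have trace $\pm 2$.

\begin{lemma}\label{lemma:findx}
Let $u \in \Sp_6(\F)$ be regular, with $Q_u$ isotropic. Assume that $T$ is non-scalar or that $T=\pm 2$. Then there are a good Lagrangian $\calL$, a sign $\eta$ and
a vector $x \in \calL$ such that $\beta(x,x) \neq 0$ and $\beta(x,Tx)=2\eta\,\beta(x,x)$.
\end{lemma}

\begin{proof}
On a good Lagrangian, consider the symmetric form $\beta_\eta(x,y):=\beta(x,(T-2\eta)y)$. We start with an observation.
\begin{quote}
$(*)$ If $T$ is non-scalar, and if $\beta_\eta$ is nondegenerate and isotropic on some good Lagrangian $\calL$, then the conclusion holds.
\end{quote}
Indeed, the forms $\beta$ and $\beta_\eta$ then define distinct smooth conics in the projective plane of $\calL$. The second one has at least $|\F|+1 \geq 6$ rational points,
and at most $4$ of them lie on the first one.

\medskip\noindent\textbf{Case 1: $u$ has an eigenvalue $\varepsilon=\pm 1$.}\\
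Take any good Lagrangian $\calL$. Then $2\varepsilon$ is an eigenvalue of $T_\calL$. If some eigenvector of $T_\calL$ for $2$ or $-2$ is not $\beta$-isotropic, we are done.
Otherwise $T$ is non-scalar. Moreover neither $2$ nor $-2$ is a simple eigenvalue of $T_\calL$, because the generalized eigenspaces of $T_\calL$ are $\beta$-regular.
As $\dim \calL=3$, it follows that $-2\varepsilon$ is not an eigenvalue. So $\beta_{-\varepsilon}$ is nondegenerate, and every eigenvector for $2\varepsilon$ is isotropic for it.
Hence $(*)$ applies.

\medskip\noindent\textbf{Case 2: $u$ has no eigenvalue in $\{\pm 1\}$.}\\
Then $T$ is non-scalar, and $Q_u$ and the forms $\beta_{\eta}$ are nondegenerate. If $\F$ is finite, every ternary form is isotropic and $(*)$ applies. Assume that $\F$ is infinite.

We first construct a good Lagrangian $\calL'$ on which $\beta$ is isotropic. Let $m \in \{2,3\}$ be the degree of the minimal polynomial of $T$, and set
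$$G(z):=\det\bigl(\beta(T^kz,T^lz)\bigr)_{0 \leq k,l<m}.$$
Over an algebraic closure of $\F$, there is a vector $z$ with $Q_u(z)=0$ and $G(z) \neq 0$. To see this, work in the scalar extension of any good Lagrangian.
\begin{itemize}
\item If $m=3$, the non-cyclic vectors of $T$ lie in at most three planes. So the smooth conic defined by $\beta$ contains a cyclic vector, and we take it as $z$.
\item If $m=2$, some $z$ satisfies $\beta(z,z)=0$ and $\beta(z,Tz) \neq 0$, because $T$ is non-scalar. Then $G(z)=-\beta(z,Tz)^2$.
\end{itemize}
Since $Q_u$ is nondegenerate and isotropic and $\F$ is infinite, the rational points of the quadric $Q_u=0$ are Zariski-dense. So we can take $z$ in $V$.

As $T$ is $s$-selfadjoint, $Z:=\F[T]z$ is totally $s$-singular. The form $\beta$ is symmetric and nondegenerate on $Z$, and $\dim Z=m$.
If $m=3$, we take $\calL':=Z$. If $m=2$, then $Z \oplus uZ$ is $s$-regular and stable under $u$. Its orthogonal complement is a plane on which $u$ is non-scalar,
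so it contains a vector $y$ with $Q_u(y) \neq 0$. We take $\calL':=Z \oplus \F y$.

Finally, set $\calL:=(u-1)^{-1}\calL'$. This subspace is stable under $T$, and for $x,y \in \calL$ we have
\begin{align*}
s(x,(2-T)y)&=s\bigl((u-1)x,(u-1)y\bigr)=0,\\
\beta(x,(2-T)y)&=\beta\bigl((u-1)x,(u-1)y\bigr).
\end{align*}
As $2-T$ is invertible, $\calL$ is a good Lagrangian, and $\beta_1$ is isotropic on it. Again $(*)$ applies.
\end{proof}

\begin{prop}\label{prop:six}
Let $u \in \Sp_6(\F)$ be regular, with $Q_u$ isotropic. Then $u$ is $4$-reflectional.
\end{prop}

\begin{proof}
Assume first that Lemma \ref{lemma:findx} applies, and let $W$ be the $\beta$-orthogonal of $x$ in $\calL$. The residual transformation is $\eta\nu$ for some transvection $\nu$.
In Remark \ref{rem:plane}, we can choose $d \neq \pm 1$, unless $\F=\F_5$ and the prescribed class is that of the squares. In that event we take $d=-1$.
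By Lemmas \ref{lemma:pullback} and \ref{lemma:recog}, $u \to (\eta\nu) \op w$, where $w$ falls into case (i) or (ii) of Corollary \ref{cor:absorbtrans}. Hence $u$ is $4$-reflectional.

It remains to treat the case where $T$ is a scalar $\tau \neq \pm 2$. We claim that $u \simeq h(g) \op g'$ for some non-scalar $g,g' \in \SL_2(\F)$.
If $t^2-\tau t+1$ has a root $\zeta \in \F$, take $g=g'=D_\zeta$. Otherwise $E:=\F[u]$ is a quadratic field, and $Q_u(x)$ is the value at $(x,x)$ of a nondegenerate Hermitian form on the
$E$-vector space $V$. This form is isotropic, so it splits off a hyperbolic plane. Two distinct isotropic $E$-lines of that plane are transverse Lagrangians of it, and they are stable under $u$.
This proves the claim.

Choose $\lambda \notin \{0,1,-1\}$. By Lemma \ref{lemma:sourour}, we can write $g=ab$, where $a$ is similar to $\diag(\lambda,1)$ and $b$ to $\diag(\lambda^{-1},1)$, and
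$g'=a'b'$ with $a' \simeq b' \simeq D_\lambda$. Both $h(a) \op a'$ and $h(b) \op b'$ are isometric to $D_\lambda \op D_\lambda^{-1} \op I_2$.
So they are $2$-reflectional, and their product is isometric to $u$.
\end{proof}

\section{The field with three elements}\label{section:F3}

In this section $\F=\F_3$.

\subsection{The regular case in dimension $6$}

\begin{prop}\label{prop:F3six}
Every regular $u \in \Sp_6(\F_3)$ is $4$-reflectional.
\end{prop}

\begin{proof}
Let $\calL$ be a good Lagrangian. Like every nondegenerate ternary form over $\F_3$, the form $\beta$ on $\calL$ has an orthogonal basis $(e_1,e_2,e_3)$ on which
$\beta(e_l,e_l)$ takes a constant value $\gamma$.

If $T$ is scalar, the planes $\Vect(e_l,ue_l)$ show that $u \simeq g \op g \op g$, with $g$ equal to $j$ or to some $\pm \nu$.
Replacing $u$ with $-u$ if necessary, we can assume that $g=j$ or $g=\nu$. Three suitable conjugates of $j$ have product $1$, and $\nu^3=1$. So Lemma \ref{lemma:swap}(c) applies.

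Assume now that $T$ is non-scalar. We claim that some good Lagrangian contains a vector $x$ such that
$$\beta(x,x)=0 \quad \text{and} \quad c:=\beta(x,Tx) \neq 0.$$
Suppose that $\calL$ does not. Then $\beta(x,Tx)=0$ for all the vectors $x=\pm e_1\pm e_2\pm e_3$. This forces the symmetric matrix of $T_\calL$ to be diagonal with trace $0$.
As it is non-scalar, we can assume that it is $\diag(0,1,-1)$. The vector $e_1':=e_1+ue_1$ satisfies $Q_u(e'_1)=-\gamma$.
So $\Vect(e'_1,e_2,e_3)$ is a good Lagrangian, and in it $x:=e'_1+e_2$ is suitable. This proves the claim.

In such a Lagrangian, choose $y \neq 0$ that is $\beta$-orthogonal to $x$ and $Tx$. These two vectors span a $\beta$-regular plane, so $q:=\beta(y,y) \neq 0$.
Using $u^2x=uTx-x$, one finds
$$s(x,u^2x)=c \quad \text{and} \quad s(y,uy)=q,$$
and all the other pairs among $x,ux,u^2x,y,uy$ are $s$-orthogonal. Set $\kappa:=-q/c$ and
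$$P:=\Vect\bigl(u^2x-y,\; uy-\kappa x-ux\bigr).$$
The $s$-product of these two vectors is $-2q$, so $P$ is an $s$-regular plane. The vectors $ux$, $u^2x+y$ and $uy+\kappa x+ux$ belong to $P^\bot$.
Hence, if $i$ is the symplectic involution with $\Ker(i+1)=P$, then $iu$ acts as follows:
$$x \longmapsto ux \longmapsto y \longmapsto \kappa x+ux.$$
Thus $iu$ stabilizes the Lagrangian $\Vect(x,ux,y)$, on which its characteristic polynomial is $p:=t^3-t-\kappa$.
As $\kappa=\pm 1$, the polynomial $p$ is irreducible. Having odd degree, it is therefore not a palindromial.
So $iu \simeq H(p)$ by Lemma \ref{lemma:recog}, and $H(p)$ is $3$-reflectional by Lemma \ref{lemma:cyclic}.
\end{proof}

\subsection{The non-regular case}

\begin{prop}\label{prop:F3nonregular}
If $n \equiv 2 \bmod 4$, every non-regular $u \in \Sp_n(\F_3)$ is $4$-reflectional.
\end{prop}

\begin{proof}
Write $u \simeq u_1 \op u_2$ as in \eqref{eq:nonregular}, with $u_2=H((t-\eta)^{2k+1})$. The dimension of $u_1$ is a multiple of $4$. By Theorem \ref{theo:known},
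it suffices to consider the cases $u_1=\nu \op (-\nu)$ and $u_1=j \op (\pm \nu)$.
By Lemma \ref{lemma:cyclic}, we have $u_2 \to H(r)$ for every monic $r$ of degree $2k+1$ with $r(0) \neq 0$.

\medskip\noindent\textbf{Case 1: $u_1=\nu_c \op (-\nu_c)$.}\\
As $Q_{-\nu_c}(f)=c$, Lemma \ref{lemma:absorb} with $i_0=-1$ gives $u_1 \to I_2 \op \nu_c$. Taking $r=(t+1)(t-1)^{2k}$, we get
$$u \to I_2 \op \bigl(\nu_c \op (-I_2)\bigr) \op H\bigl((t-1)^{2k}\bigr),$$
which is $3$-reflectional by Theorem \ref{theo:known}(c).

\medskip\noindent\textbf{Case 2: $u_1=j \op (\pm\nu)$ and $k=0$.}\\
Here $u_2=\eta I_2$, and $j \op u_2 \to R(\eta j)$. So $u \to (\pm \nu) \op R(\eta j)$, which is $3$-reflectional by Corollary \ref{cor:absorbtrans}(iii).

\medskip\noindent\textbf{Case 3: $u_1=j \op (\pm\nu)$ and $k\geq 1$.}\\
We have $u_1 \simeq \pm(\nu \op j)$, and $Q_j$ takes both values $\pm 1$. So Lemma \ref{lemma:absorb} with $i_0=-1$ gives $u_1 \to I_2 \op j$.
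Taking $r=(t^2+t-1)(t-1)^{2k-1}$ and using \eqref{eq:Rj}, we get
$$u \to I_2 \op \bigl(j \op R(j)\bigr) \op H\bigl((t-1)^{2k-1}\bigr).$$
This is $3$-reflectional, because $j \op R(j) \to j \op j \op I_2$ and $j \simeq j^{-1}$.
\end{proof}

\subsection{The regular case in dimensions $10$ and above}

\begin{prop}\label{prop:F3ten}
If $n \geq 10$ and $n \equiv 2 \bmod 4$, every regular $u \in \Sp_n(\F_3)$ is $4$-reflectional.
\end{prop}

\begin{proof}
Set $k:=2$ if $n=10$, and $k:=(n-6)/4$ otherwise, so that $k \geq 2$. We use an algebraic model, as in \cite[Sections 5.2 and 6.1]{II}.
Let $\omega$ generate $\F_{3^k}^\times$, and let $\lambda$ be a square root of $\omega$. Then $E:=\F_3(\lambda)$ has degree $2k$, and its automorphism $x \mapsto x^\bullet$ of order $2$
maps $\lambda$ to $-\lambda$. The minimal polynomial of $\lambda$ is $p=r(t^2)$, where $r$ is that of $\omega$.
It is not a palindromial: otherwise $\lambda^\bullet=\lambda^{-1}$ and $\omega=-1$, which is impossible since $k \geq 2$.

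Multiplication by $\lambda$ is skew-selfadjoint for the nondegenerate symmetric form $\Tr_{E/\F_3}(x^\bullet y)$.
A good Lagrangian for $u$ has dimension greater than $2k$, so it contains a subspace $W$ on which $\beta$ is isometric to that form.
This gives a $\beta$-skew-selfadjoint automorphism $v$ of $W$ with $\chi_v=p$. Let $u'$ be the residual transformation.

Assume that $n \geq 14$. Then $u'$ has dimension $6$. By Propositions \ref{prop:F3six} and \ref{prop:F3nonregular}, there is an involution $i'$ such that $i'u'$ is $3$-reflectional.
The palindromial $\chi_{i'u'}$ has degree $6$, whereas $pp^\sharp$ has degree at least $8$, so they are coprime.
Lemmas \ref{lemma:pullback} and \ref{lemma:recog} give $u \to H(p) \op i'u'$, which is $3$-reflectional because $p(0)=\pm 1$.

Assume finally that $n=10$. Then $r=t^2\pm t-1$, the residual transformation $u'$ is a non-scalar element of $\SL_2(\F_3)$, and $u \to u' \op H(p)$.
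If $u'=\pm \nu$, we conclude with Corollary \ref{cor:absorbtrans}(iv). Otherwise $u' \simeq j$. Consider the $2$-reflectional element $b:=\sigma\bigl((-I_2) \op I_2\bigr)$ of $\Sp_4(\F_3)$.
By Lemma \ref{lemma:swap} and \eqref{eq:Rj},
$$(j \op I_2)\,b=\sigma\bigl((-I_2) \op j\bigr) \simeq R(-j) \simeq H(r).$$
Since $H(p) \simeq R(H(r))$, it follows that $j \op H(p) \to j \op j \op I_2 \op b$. The last transformation is $2$-reflectional, so $u$ is $4$-reflectional.
\end{proof}

\section{Obstructions in dimension $6$}\label{section:obstruction}

In this section $\dim V=6$ and $\F$ is arbitrary. A \textbf{plane reflection} is a symplectic involution $i$ with $\dim \Ker(i+1)=2$.
Up to sign, every symplectic involution of $V$ is the identity or a plane reflection.

\subsection{Products of three plane reflections}

The following identity plays the part that the Trace Trick (see \cite[Section 7]{II}) plays in dimension $4$.

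\begin{lemma}\label{lemma:identity}
If $w$ is the product of three plane reflections, then
$$\det(1-w)=(\tr w-2)^2.$$
\end{lemma}

\begin{proof}
Write $w=i_1i_2i_3$ with $i_l=1-2\pi_l$, where $\pi_l$ is the orthogonal projection onto a plane $P_l$. Set
$$\delta:=1-\frac12\sum_{k<l}\tr(\pi_k\pi_l)+\tr(\pi_1\pi_2\pi_3).$$
Expanding the product gives $\tr w=2-8\delta$. So we must prove that $\det(1-w)=64\,\delta^2$.

Let $X:=P_1 \times P_2 \times P_3$. Define $\Phi : V \to X$ by $\Phi(x)=(\pi_1x,\pi_2x,\pi_3x)$, and let $\Sigma : X \to V$ be the sum map.
We have $1-w=2(\pi_1+i_1\pi_2+i_1i_2\pi_3)$, and expanding $i_1$ and $i_2$ shows that $1-w=2\,\Sigma N\Phi$ for a block-unitriangular endomorphism $N$ of $X$.
As $\dim X=\dim V$, we obtain $\det(1-w)=64\det(\Phi\Sigma)$.

Write $\Phi\Sigma=1+Y$. The diagonal blocks of $Y$ vanish, and for $k \neq l$ its $(k,l)$-block is the restriction of $\pi_k$ to $P_l$.
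Summing the principal minors of orders $1$, $2$ and $3$, we find
$$\det(1+tY) \equiv 1-t^2\sum_{k<l}\tr(\pi_k\pi_l)+t^3\bigl(\tr(\pi_1\pi_2\pi_3)+\tr(\pi_3\pi_2\pi_1)\bigr) \mod t^4.$$
The last two traces are equal, since the $\pi_l$ are $s$-selfadjoint.

Now let $s'$ be the orthogonal sum of the symplectic forms of the $P_l$. Then $s'(p,(1+Y)p')=s(\Sigma p,\Sigma p')$, so the form $s'(p,(1+tY)p')$ is alternating.
Taking its Pfaffian shows that $\det(1+tY)=F(t)^2$, for a polynomial $F$ of degree at most $3$ with $F(0)=1$.
The above congruence determines $F$, and gives $F(1)=\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:six}(b)}

First of all, $Q_w$ is isotropic whenever $w$ is a product of at most three plane reflections. Indeed, write $w=i_1i_2i_3$, where each factor is a plane reflection or the identity.
Then $i_2$ and $i_3$ have a common fixed vector $x \neq 0$, and $Q_w(x)=s(x,i_1x)=0$.

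Let $u$ satisfy one of the assumptions (i) to (iii), with $Q_u$ anisotropic. In particular, $u$ has no eigenvalue in $\F$. Suppose that $u$ is $4$-reflectional.
The assumptions are invariant under $u \mapsto -u$. So we can assume that $u$ is a product of at most four plane reflections, and by the above there are exactly four of them.
Hence there is a plane reflection $i=1-2\pi$ such that $w:=iu$ is the product of three plane reflections. With $P:=\Ker(i+1)$, Lemmas \ref{lemma:det} and \ref{lemma:identity} yield
\begin{equation}\label{eq:key}
\det(1-u)\,\textstyle\det_P C_u=(\tr w-2)^2.
\end{equation}

\medskip\noindent\textbf{Case (i).}
By \eqref{eq:key}, $-\det_P C_u$ is a square, possibly zero. So $C_u$ is isotropic on $P$, and by \eqref{eq:cayley} the form $Q_u$ is isotropic. This is a contradiction.

\medskip
In the other two cases, $T$ is a scalar $\tau \neq \pm 2$. Set $\rho:=u-u^{-1}$, so that $\rho^2=\tau^2-4$. The polar form of $Q_u$ is $B(x,y)=\frac12 s(x,\rho y)$.
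We have $\det(1-u)=(2-\tau)^3$ and $C_u=\frac{2}{2-\tau}B$. By adjunction $\tr(\pi u)=\tr(\pi u^{-1})$, and hence $\tr w=\tr u-\tr(\pi T)=\tau$.
So \eqref{eq:key} becomes
\begin{equation}\label{eq:detB}
{\textstyle\det_P B}=\frac{2-\tau}{4}\cdot
\end{equation}

\medskip\noindent\textbf{Case (ii).}
Here $\tau=0$ and $B(x,y)=s(x,uy)$. Take a $B$-orthogonal basis $(e,f)$ of $P$ with $s(e,f)=1$, and set $c:=Q_u(e)$. Then $Q_u(f)=\frac{1}{2c}$ by \eqref{eq:detB}.
Moreover $Q_u(ue)=c$, $B(e,ue)=0$ and $B(ue,f)=1$. The vector $x:=e+ue-2cf$ therefore satisfies
$$Q_u(x)=c+c+2c-4c=0.$$
It is non-zero since $B(e,x)=c$. This is a contradiction.

\medskip\noindent\textbf{Case (iii).}
We show that $Q_w$ is equivalent to $Q_u$, which is absurd because $Q_w$ is isotropic.
Let $q$ and $q'$ be the restrictions of $Q_u$ to $P$ and $P^\bot$. For $x \in P$ and $y \in P^\bot$,
$$Q_w(x+y)=s(y-x,ux+uy)=q'(y)-q(x)-s(x,Ty)=q'(y)-q(x).$$
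So $Q_w \cong (-q) \op q' \cong q \op q'$, as $-1$ is a square.

On the other hand, $\rho P$ is $B$-orthogonal to $P^\bot$, and $Q_u(\rho x)=(4-\tau^2)\,Q_u(x)$.
Since $Q_u$ is anisotropic, $V=\rho P \oplus P^\bot$, and we get $Q_u \cong (4-\tau^2)\,q \op q'$.

By \eqref{eq:detB}, and because $-1$ is a square, $q$ is similar to the norm form $\langle 1,\tau-2\rangle$. This form represents $2-\tau$, and also $2+\tau=2^2+(\tau-2)$.
Hence both scalars are similarity factors of $q$. Therefore $(4-\tau^2)\,q \cong q$ and $Q_u \cong Q_w$. \qed

\begin{Rem}
The anisotropy of $Q_u$ is not an obstruction by itself. If $g \in \SL_2(\R)$ has order $3$, then $u:=g \op g \op g$ is $4$-reflectional by Lemma \ref{lemma:swap}(c),
although $Q_u$ is definite.
\end{Rem}

\section{Completing the proof}\label{section:final}

\subsection{Fields and dimensions for which four involutions suffice}

Let $u \in \Sp_n(\F)$ with $n \geq 6$ and $n \equiv 2 \bmod 4$. If $n=6$, assume that $Q_u$ is isotropic. We check that $u$ is $4$-reflectional.
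If $|\F|=3$, this is the content of Section \ref{section:F3}. If $|\F|>3$ and $u$ is regular, it is given by Propositions \ref{prop:ten} and \ref{prop:six}.
If $|\F|>3$ and $u$ is not regular, then the dimension of $u_1$ in \eqref{eq:nonregular} is a multiple of $4$, and Theorem \ref{theo:known}(a) applies to $u_1$.

This proves Theorem \ref{theo:six}(a). Together with Theorem \ref{theo:known}(a) and Lemma \ref{lemma:lower}, it also proves points (a) and (b) of Theorem \ref{theo:main}.

\subsection{Fields for which five involutions are needed}

We use the standard properties of Pfister forms and of the Witt ring, for which we refer to \cite{Lam}.

\begin{prop}\label{prop:five}
Assume that there exists over $\F$ an anisotropic $3$-fold Pfister form, or an anisotropic $6$-dimensional form with determinant $1$. Then $\ell_6(\F)=5$.
\end{prop}

\begin{proof}
By Theorem \ref{theo:known}(a), it suffices to find an element that is not $4$-reflectional.
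Let $c \in \F^\times$ and $e \in \F \smallsetminus \{0,1\}$, and set $\tau:=2\frac{1+e}{1-e}$. Let $g=g_{c,e}$ be a symplectic transformation of a plane that has trace $\tau$ and satisfies
$s(x,gx)=c$ for some $x$. In the basis $(x,gx)$, the form $Q_g$ reads $c(X^2+\tau XY+Y^2)$. Hence
$$Q_g \cong c\langle 1,-e\rangle, \qquad \det(1+g)=\frac{4}{1-e}, \qquad \det(1-g)=\frac{-4e}{1-e}\cdot$$

\medskip\noindent\textbf{Case 1: some $3$-fold Pfister form $N$ is anisotropic.}\\
Write $N \cong \langle 1,-e\rangle \otimes \langle 1,a,b,ab\rangle$. If $N$ becomes isotropic over $\F(\sqrt{-1})$, we can and do take $e=-1$.
Set $u:=g_{1,e} \op g_{a,e} \op g_{b,e}$, so that $u+u^{-1}$ is scalar and $Q_u$ is a subform of $N$.
If $N$ becomes isotropic over $\F(\sqrt{-1})$, then $u^2=-1$ and case (ii) of Theorem \ref{theo:six}(b) applies.
Otherwise, case (iii) shows that $u$ is not $4$-reflectional even over $\F(\sqrt{-1})$.

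\medskip\noindent\textbf{Case 2: all $3$-fold Pfister forms are isotropic.}\\
Then all $2$-fold Pfister forms are universal. Let $q$ be anisotropic, with dimension $6$ and determinant $1$. Note that $\F$ is infinite.
Choose a ternary subform of $q$; it is similar to some $N':=\langle a,b,ab\rangle$.
The form $\langle 1\rangle \op N'$ represents $-1$, and by Zariski density we can write $-1=x_0^2+N'(p)$ with $x_0 \neq 0$ and $p \neq 0$.
The orthogonal complement of $p$ in the ternary subform has determinant $N'(p)$. So it is equivalent to some $c_1\langle 1,-e_1\rangle$, where
$e_1:=-N'(p)/x_0^2$ satisfies $1-e_1=-x_0^{-2}$. Write
$$q \cong c_1\langle 1,-e_1\rangle \op c_2\langle 1,-e_2\rangle \op c_3\langle 1,-e_3\rangle.$$
For $l=2,3$, multiply $e_l$ by $\bigl(2y/(1+e_ly^2)\bigr)^2$, where $y \neq 0$ and $e_ly^2 \neq \pm 1$. This makes $1-e_l$ a non-zero square.

Set $u:=g_{c_1,e_1} \op g_{c_2,e_2} \op g_{c_3,e_3}$. Then $Q_u \cong q$, and $-\det(1+u)$ is a square.
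The product $\det(1-u)\det(1+u)$ is in the square class of $\det q$, so $-\det(1-u)$ is a square too. Case (i) of Theorem \ref{theo:six}(b) applies.
\end{proof}

Point (c) of Theorem \ref{theo:main} now follows from an elementary fact on quadratic forms.

\begin{lemma}
Assume that all the $3$-fold Pfister forms and all the $6$-dimensional forms with determinant $1$ over $\F$ are isotropic.
Then $\uinv(\F) \leq 6$. If moreover $-1$ is a square, then $\uinv(\F) \leq 4$.
\end{lemma}

\begin{proof}
Let $I$ be the fundamental ideal of the Witt ring. Every $2$-fold Pfister form $\pi$ satisfies $c\pi \cong \pi$ for all $c \in \F^\times$.
Hence every class in $I^2$ is a sum of such forms and is invariant under scaling. So every non-zero anisotropic form in $I^2$ is universal.

Every class in $\langle 1,1\rangle+I^2$ contains a form of dimension $4$, as we see by induction on the number of Pfister summands.
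Indeed, let $\psi$ be a $4$-dimensional form in that coset, let $c \neq 0$ be one of its values, and let $\pi$ be a $2$-fold Pfister form.
The class of $\psi+\pi$ contains the isotropic form $\psi \op (-c)\pi$, and hence a form of dimension $6$. That form has signed discriminant $-1$, i.e.\ determinant $1$, so it is isotropic.

Consequently, every class in $I^2$ contains a form of dimension $m$, where $m:=4$ if $-1$ is a square and $m:=6$ otherwise.
Suppose that some form $\varphi$ of dimension $m+1$ is anisotropic, and choose $d$ such that $\varphi \op \langle d\rangle \in I^2$.
This form has dimension $m+2$, so it is isotropic. Hence $\varphi \cong \langle -d\rangle \op \alpha$ with $\alpha \in I^2$.
But $\alpha$ is universal, so $\varphi$ is isotropic. This contradiction shows that $\uinv(\F) \leq m$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Awa}
D. Awa, R.J. de la Cruz, Every real symplectic matrix is a product of real symplectic involutions.
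\emph{Linear Algebra Appl.} \textbf{589} (2020), 85--95.

\bibitem{dLC}
R.J. de la Cruz, Each symplectic matrix is a product of four symplectic involutions.
\emph{Linear Algebra Appl.} \textbf{466} (2015), 382--400.

\bibitem{EV}
E.W. Ellers, O. Villa, Generation of the symplectic group by involutions.
\emph{Linear Algebra Appl.} \textbf{591} (2020), 154--159.

\bibitem{Lam}
T.Y. Lam, \emph{Introduction to Quadratic Forms over Fields}.
Graduate Studies in Mathematics \textbf{67}, American Mathematical Society, 2005.

\bibitem{Malcolm}
A.J. Malcolm, The involution width of finite simple groups. arXiv:1611.06900.

\bibitem{Merkurjev}
A.S. Merkurjev, Kaplansky's conjecture in the theory of quadratic forms.
\emph{Zap. Nauchn. Sem. LOMI} \textbf{175} (1989), 75--89.

\bibitem{two}
C. de Seguins Pazzis, Products of two involutions in orthogonal and symplectic groups. arXiv:2302.00501.

\bibitem{I}
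C. de Seguins Pazzis, Products of involutions in symplectic groups over general fields (I). arXiv:2309.01785.

\bibitem{II}
C. de Seguins Pazzis, Products of involutions in symplectic groups over general fields (II). arXiv:2405.02663.

\bibitem{Sourour}
A.R. Sourour, A factorization theorem for matrices.
\emph{Linear Multilinear Algebra} \textbf{19} (1986), 141--147.

\end{thebibliography}

\end{document}
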